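\documentclass{article}
\usepackage[a4paper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bs}{\mathbf{s}}

\title{When a Constant Each (on Average) Eliminates Envy\\ for Monotone Chores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how much subsidy is needed for an envy-free allocation of $m$ indivisible items among $n$ agents whose preferences are monotone but otherwise arbitrary, with marginal costs or values at most one.
For chores, we prove that a total subsidy of $52n$ suffices whenever $n$ is a prime power, and that $O(n+m/n^{0.475})$ suffices for every $n$.
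Since $n-1$ dollars can be necessary, the worst-case subsidy is $\Theta(n)$ when $n$ is a prime power, and also when $m=O(n^{1.475})$.
The best published bound for monotone chores is $O(n^{3/2}\sqrt{\log n})$.
Two further results hold for all $n$ and $m$.
With two distinct monotone functions, one dollar per agent suffices for goods and for chores, which is optimal.
For goods with at most $\sqrt n$ distinct monotone valuations, three dollars per agent suffice.
\end{abstract}

\section{Introduction}

We study the division of a set $M$ of $m$ indivisible items among a set $N$ of $n$ agents.
When the items are chores, agent $i$ has a cost function $c_i:2^M\to\bR_{\ge0}$.
When they are goods, she has a valuation function $v_i:2^M\to\bR_{\ge0}$.
An allocation is \emph{envy-free} (EF) if no agent prefers the bundle of another agent to her own.
A single item and two agents already show that such an allocation may not exist.
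One remedy is to pay each agent a subsidy.
The question is then how much money is needed if adding one item changes the cost or value of a bundle by at most one dollar.

\paragraph{Additive Preferences.}
The answer is known for additive functions.
Halpern and Shah~\cite{HS19} initiated the worst-case study of subsidies, and Brustle et al.~\cite{BDNSV20} proved that one dollar per agent and $n-1$ dollars in total suffice for goods.
Wu, Zhang and Zhou~\cite{WZZ23} proved the same for chores, and Lu, Mackenzie and Suzuki~\cite{LMS26} for a mixture of both.
The total of $n-1$ is optimal.

\paragraph{Monotone Preferences.}
Additivity excludes fatigue, set-up costs and economies of scale, so it is natural to assume only that more chores never cost less.
Here the published bounds are much weaker.
Quadratic bounds are given in~\cite{BDNSV20} for goods and in~\cite{KMSTY25} for goods and chores.
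Dupr\'e la Tour and Fujii~\cite{DF25} obtained $O(n^{3/2}\sqrt{\log n})$ when $n$ is a prime power.
Dupr\'e la Tour and Suzuki~\cite{DS26} obtained this bound for every $n$, and asked whether a linear total subsidy suffices for monotone preferences.
No lower bound above $n-1$ is known.

\subsection{Our Results}

Our main result answers this question for chores when the number of agents is a prime power, and for any number of agents when the chores are not too numerous.
The cost functions need not be submodular or subadditive.

\smallskip\noindent
\textbf{Result 1.}
For monotone chores and any prime power $p\ge n$, there is an envy-free outcome with total subsidy at most $48n+4p+(p-n)m/p$.
In particular, $52n$ dollars suffice when $n$ is a prime power, and $O(n+m/n^{0.475})$ dollars suffice for every $n$.
\smallskip

The proofs in~\cite{DF25,DS26} round a fractional division with many cut items, and the rounding errors can add up along a long chain of envy.
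We avoid this accumulation by leaving one agent out.
A topological argument divides the chores so that this \emph{spare agent} is indifferent among all parts.
We round the parts so that the other $n-1$ agents are \emph{exactly} envy-free, at the price of leaving some chores over.
All leftover chores go into one bundle.
We have no control over which agent is the most willing to take it, but whoever takes it vacates a bundle that the spare agent nearly accepts.
So the rounding creates one error of constant size.
The overloaded bundle needs a large subsidy, but that subsidy is paid only once.

The next two results do not restrict $n$ or $m$, and instead restrict the number of distinct preferences.

\smallskip\noindent
\textbf{Result 2.}
If the agents have at most two distinct monotone functions, then for both goods and chores there is an envy-free outcome that pays each agent at most one dollar and at most $n-1$ dollars in total.
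\smallskip

\noindent
\textbf{Result 3.}
For monotone goods with $t$ distinct valuations, one of which is shared by $k$ agents, a subsidy of $1+2\lceil (t-1)/k\rceil$ per agent suffices.
In particular, three dollars per agent suffice when $t\le\sqrt n$.
\smallskip

These results fall short of a complete answer.
We do not prove a linear bound for chores when $n$ is not a prime power and $m$ is much larger than $n^{1.475}$, nor for goods with unrestricted valuations.
All three results are existence theorems, and we make no claim about running time.

\subsection{Other Related Works}

The tight bound $n-1$ is known for several special non-additive classes, including matroid rank valuations~\cite{Goko22}, dichotomous valuations~\cite{BKNS22} and dichotomous chores~\cite{SS26}.
Share-based notions are cheaper for additive agents.
Proportionality costs about $n/4$~\cite{WZZ23}, even with weights~\cite{GSW26}, and the maximin share for chores costs $o(n)$~\cite{LWZ26}.

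Several of our tools come from earlier work.
Equalizing non-additive functions by a necklace-splitting argument, and then rounding, is the approach of~\cite{DF25}.
Equalizing expected prices is the approach of~\cite{DS26}.
Dupr\'e la Tour and Igarashi~\cite{DI26} combine approximate envy-freeness with one approximately equalized valuation when $n$ is a prime power.
We bound the number of pieces in each part by the constraint method of Blagojevi\'c, Frick and Ziegler~\cite{BFZ14}; see also~\cite{JPZ21}.
The spare agent resembles the secretive and expelled agents of cake cutting~\cite{MS19}.
The cycle argument in Section~\ref{sec:types} is in the spirit of~\cite{BKNS22,CKMS21}.

\subsection{Organization of the Paper}

Section~\ref{sec:prelim} fixes the notation.
Section~\ref{sec:two} proves Result 2 for chores and introduces the price function used later.
Section~\ref{sec:general} proves Result 1, and Section~\ref{sec:types} proves Result 3.
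Open questions are collected in Section~\ref{sec:conclusion}.
Result 2 for goods is proved in Appendix~\ref{app:goods}.

\section{Preliminary}\label{sec:prelim}

Let $N=[n]$ and $M=[m]$, where $n\ge2$ and $m\ge1$.
We write $S+e$ for $S\cup\{e\}$ and $S-e$ for $S\setminus\{e\}$.
Each cost function satisfies $c_i(\emptyset)=0$ and
\begin{equation}\label{eq:marginal}
0\le c_i(S+e)-c_i(S)\le1\qquad\text{for all }S\subseteq M\text{ and }e\in M.
\end{equation}
For goods, the functions $v_i$ satisfy the same two conditions.
A pointwise minimum or maximum of functions satisfying~\eqref{eq:marginal}, each shifted by a constant, again satisfies~\eqref{eq:marginal}.
An \emph{allocation} $\bX=(X_1,\ldots,X_n)$ is a partition of $M$ into $n$ possibly empty bundles.

\begin{definition}[Envy-Free Outcome]
An allocation $\bX$ with subsidies $\bs\in\bR^n_{\ge0}$ is an \emph{envy-free outcome} if, for all $i,j\in N$, we have $c_i(X_i)-s_i\le c_i(X_j)-s_j$ for chores, or $v_i(X_i)+s_i\ge v_i(X_j)+s_j$ for goods.
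Its total subsidy is $\|\bs\|_1=\sum_is_i$.
\end{definition}

We recall the lower bound from~\cite{WZZ23}.
Take $n-1$ chores and let $c_i(S)=|S|$ for all $i$.
Some bundle is empty, so every agent $i$ needs a subsidy of at least $|X_i|$, and the total is at least $n-1$.
For goods, a single item of value one gives the same bound.

The following lemma turns an approximate assignment into an exact one.
It is a form of the envy-graph characterization of Halpern and Shah~\cite{HS19}.

\begin{lemma}\label{lem:repair}
Let $B_1,\ldots,B_n$ partition $M$, and let $y,z\in\bR^n$ be such that
\[
r(i,j):=c_i(B_j)-z_j-y_i\ge0\qquad\text{for all }i,j\in[n].
\]
Suppose that some permutation $\tau$ has $\sum_ir(i,\tau(i))\le\Delta$.
Then there are a permutation $\sigma$ and numbers $\ell_1,\ldots,\ell_n\in[0,\Delta]$ such that no agent is envious when each agent $i$ receives $B_{\sigma(i)}$ and the payment $z_{\sigma(i)}+\ell_i$.
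\end{lemma}
\begin{proof}
Let $\sigma$ minimize $\sum_ir(i,\sigma(i))$.
Give the arc $(i,k)$ of the complete digraph on $N$ the weight $w(i,k)=r(i,\sigma(i))-r(i,\sigma(k))$.
By the minimality of $\sigma$, no cycle has positive weight.
Let $\ell_i$ be the maximum weight of a simple path starting at $i$, where the trivial path is allowed.
Since $r\ge0$, we have $0\le\ell_i\le\sum_kr(k,\sigma(k))\le\Delta$.
Since there is no positive cycle, $\ell_i\ge w(i,k)+\ell_k$ for all $i,k$.
This inequality is equivalent to
\[
c_i(B_{\sigma(i)})-z_{\sigma(i)}-\ell_i\le c_i(B_{\sigma(k)})-z_{\sigma(k)}-\ell_k.\qedhere
\]
\end{proof}

\section{Two Cost Functions}\label{sec:two}

In this section $n_a\ge1$ agents have cost function $c_a$ and the other $n_b\ge1$ agents have cost function $c_b$.
We allow $c_a=c_b$.
For $\delta\in\bR$, define the \emph{price} of a bundle by
\[
\pi_\delta(S)=\min\{c_a(S),\,c_b(S)+\delta\}.
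\]
A type \emph{wins} $S$ if its term attains the minimum.
We call $S$ \emph{$a$-only} if $b$ does not win it.
A partition into $n$ bundles is \emph{$\delta$-balanced} if its prices differ by at most one.
Such a partition exists for every $\delta$: add the chores one at a time to a bundle of minimum price.

\begin{theorem}\label{thm:two}
With two monotone cost functions, there is an envy-free outcome in which every subsidy is at most $1$ and the total subsidy is at most $n-1$.
\end{theorem}
\begin{proof}
Call a $\delta$-balanced partition \emph{successful} if $a$ wins at least $n_a$ bundles and at most $n_a$ bundles are $a$-only.
The bundles of a successful partition can be assigned so that every agent receives a bundle won by her type.
Pay for each bundle its price minus the minimum price.
The outcome is envy-free, all payments are in $[0,1]$, and one of them is zero.
So assume for contradiction that no partition is successful for any $\delta$.

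Consider the values of $\delta$ for which $a$ wins at least $n_a$ bundles of some $\delta$-balanced partition.
They form a closed set that contains $m$ and contains no number below $-m$.
Let $\delta$ be its minimum, and take a corresponding partition.
All its prices lie in some interval $[L,L+1]$.
It is not successful, so more than $n_a$ of its bundles are $a$-only.

Call a bundle \emph{high} if it is $a$-only and has price $L+1$.
Call it \emph{low} if $b$ wins it and it has price $L$.
While there are both a high bundle $H$ and a low bundle $S$, move a chore $e$ from $H$ to $S$.
Such a chore exists because $\pi_\delta(H)>\pi_\delta(S)\ge\pi_\delta(\emptyset)$.
Each move has the following effects.
\begin{itemize}
\item By~\eqref{eq:marginal}, all prices stay in $[L,L+1]$.
\item The number of $a$-only bundles drops by at most one, because $S$ was not $a$-only.
It cannot become $n_a$, as the partition would then be successful. So it stays above $n_a$.
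\item The bundle $S+e$ is not high, because $c_b(S+e)+\delta\le L+1$.
So the total number of chores in high bundles strictly decreases.
\end{itemize}
Hence the process stops.
Now decrease $\delta$ by a sufficiently small $\eta>0$.
The $a$-only bundles remain $a$-only and keep their prices, and all other prices drop by $\eta$.
Since the partition does not contain both a high and a low bundle, it is $(\delta-\eta)$-balanced.
This contradicts the minimality of $\delta$.
\end{proof}

\section{Agents with General Monotone Cost Functions}\label{sec:general}

In this section we prove the main theorem.

\begin{theorem}\label{thm:main}
Let $p\ge n$ be a prime power.
Every instance of monotone chores has an envy-free outcome in which $n-1$ agents receive at most $48$ dollars each, and the remaining agent receives at most $42+4(p-1)+(p-n)m/p$ dollars.
\end{theorem}

Agent $n$ is the spare agent, and the agents in $[n-1]$ are called \emph{regular}.
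For $y\in\bR^{n-1}$, define the price of a bundle by
\[
\pi_y(S)=\min_{i\in[n-1]}\{c_i(S)-y_i\}.
\]
A regular agent \emph{wins} $S$ if she attains this minimum.
Think of $y_i$ as the net cost that agent $i$ is meant to bear.
If $S$ comes with the payment $\pi_y(S)$, then it gives each regular agent $i$ a net cost of at least $y_i$, with equality for the winners.
The function $\pi_y$ satisfies~\eqref{eq:marginal}.

We first construct a fractional division into $p$ parts, together with a suitable vector $y$.
We then round it and compute the subsidies.

\subsection{Computing a Division with at most Six Fractional Chores per Part}

\paragraph{Divisions.}
Identify chore $e$ with the interval $[e-1,e]$, and let $K=4(p-1)$.
A \emph{division} cuts $[0,m]$ at $K$ points into $K+1$ consecutive \emph{pieces}, and assigns each piece of positive length to one of $p$ \emph{parts}.
We record it as a matrix $x\in\bR_{\ge0}^{(K+1)\times p}$, where $x_{hj}$ is the length of piece $h$ if it is assigned to part $j$, and is zero otherwise.
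So the space $\mathcal D$ of divisions consists of the nonnegative matrices with total sum $m$ and at most one nonzero entry in each row.
It is the $(K+1)$-fold join of a $p$-point set.

Let $\alpha_{ej}(x)$ be the length of the intersection of chore $e$ with part $j$.
This is a continuous function on $\mathcal D$.
Let $R_j=R_j(x)$ be the random bundle that contains each chore $e$ independently with probability
\[
\max\{2\alpha_{ej}(x)-1,\,0\}.
\]
A \emph{version} of part $j$ is a bundle that $R_j$ equals with positive probability.
The \emph{core} $C_j=\{e:\alpha_{ej}=1\}$ is a version, and it is contained in every version of part $j$.
For each chore $e$, at most one part has $\alpha_{ej}>1/2$.
Therefore \emph{versions of different parts are always disjoint}, and we may choose them independently of one another.

\paragraph{Net Costs.}
Let $\theta=(n-1)/p$ and $\varepsilon=1/(4n^3m)$.
For a division $x$, define
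\[
\Phi_x(y)=\sum_{i=1}^{n-1}y_i+\theta\sum_{j=1}^p\E\,[\pi_y(R_j(x))]-\varepsilon\|y\|_2^2 .
\]
This function is strictly concave in $y$ and jointly continuous in $(x,y)$.
We have $\Phi_x(0)\ge0$.
Since $\pi_y(S)\le m-\max_iy_i$ for every $S$, we also have $\Phi_x(y)\le nm-\varepsilon\|y\|_2^2$.
Hence $\Phi_x$ has a unique maximizer $y(x)$, and
\begin{equation}\label{eq:ybound}
2\varepsilon\|y(x)\|_2\le2\sqrt{\varepsilon nm}=1/n .
\end{equation}
The maximizer is unique and lies in a fixed compact set, so it is continuous in $x$.
It does not change when the parts are relabeled.

\begin{lemma}\label{lem:hall}
For every division $x$, the regular agents can be matched to distinct parts so that each of them wins a version of her part at $y=y(x)$.
\end{lemma}
\begin{proof}
For a set $I$ of regular agents, let $\Gamma(I)$ be the set of parts having a version won by some agent of $I$.
Increase $y_i$ by a small $\eta>0$ for all $i\in I$.
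The price of a bundle drops by $\eta$ if some agent of $I$ wins it, and is unchanged otherwise.
The derivative of $\Phi_x$ in this direction is not positive at its maximizer, so
\[
|I|-2\varepsilon\sum_{i\in I}y_i\ \le\ \theta\sum_{j=1}^p\Pr[\text{some agent of $I$ wins }R_j]\ \le\ \theta\,|\Gamma(I)| .
\]
By~\eqref{eq:ybound}, the left-hand side is at least $(1-1/n)|I|$.
Since $p\ge n$, we have $\theta\le1-1/n$.
Thus $|\Gamma(I)|\ge|I|$, and Hall's theorem gives the matching.
\end{proof}

It remains to choose the division.
We use the following theorem of \"Ozaydin and Volovikov~\cite{Oza87,Vol96}, which underlies the topological Tverberg theorem for prime powers.

\begin{theorem}\label{thm:volovikov}
Let $p=q^k$ with $q$ prime, and identify $[p]$ with the group $G=(\mathbb Z/q\mathbb Z)^k$ acting on itself by translation.
Let $d\ge1$ and $K\ge d(p-1)$.
Suppose that $f=(f_1,\ldots,f_p)$ is a continuous map from the $(K+1)$-fold join of $[p]$ to $(\bR^d)^p$, and that $f$ is $G$-equivariant, where $G$ permutes the $p$ coordinates of the target.
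Then $f_1(x)=\cdots=f_p(x)$ for some $x$.
\end{theorem}

\begin{lemma}\label{lem:division}
There are a division $x$ and numbers $Q,\kappa$ such that the following holds with $\pi=\pi_{y(x)}$.
Every core has at most $m/p$ chores, and every version $S$ of every part satisfies
\[
|\pi(S)-Q|\le6\qquad\text{and}\qquad|c_n(S)-\kappa|\le6 .
\]
Moreover, $\pi(C_j)\le Q$ for every $j$.
\end{lemma}
\begin{proof}
Let $g_j(x)$ be the sum of the entries in column $j$ of $x$, excluding its three largest entries.
Apply Theorem~\ref{thm:volovikov} with $d=4$ to
\[
f_j(x)=\Bigl(\ \E[\pi_{y(x)}(R_j(x))],\quad\E[c_n(R_j(x))],\quad\textstyle\sum_hx_{hj},\quad g_j(x)\ \Bigr).
\]
This map is continuous.
It is equivariant because $y(x)$ does not depend on the labels of the parts.
We obtain a division at which each of the four quantities is the same for all parts.
Let $Q$ and $\kappa$ be the common values of the first two.

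Equality of the third quantity means that every part has length $m/p$, which bounds the size of its core.
There are only $K+1<4p$ pieces, so some part $j$ has at most three of them, and hence $g_j(x)=0$.
By equality of the fourth quantity, every part has at most three pieces.
A chore with $0<\alpha_{ej}<1$ contains an endpoint of a piece of part $j$ in its interior.
So every version of part $j$ consists of $C_j$ and at most six further chores.

By~\eqref{eq:marginal}, the prices of all versions of part $j$ lie in $[\pi(C_j),\pi(C_j)+6]$.
Their expectation $Q$ lies in the same interval, which proves both claims about $\pi$.
The same argument applies to $c_n$ and $\kappa$.
\end{proof}

\subsection{Rounding Scheme and Subsidy}

Fix the division of Lemma~\ref{lem:division}, and write $y=y(x)$ and $\pi=\pi_y$.

\paragraph{Rounding Scheme.}
Take the matching of Lemma~\ref{lem:hall}.
For each regular agent $i$, let $B_i$ be a version of her part that she wins.
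These bundles are disjoint.
Let $B_n=M\setminus(B_1\cup\cdots\cup B_{n-1})$ contain all remaining chores.

\begin{lemma}\label{lem:last}
Let $W=4(p-1)+(p-n)m/p$.
Then $Q-6\le\pi(B_n)\le Q+W$ and $c_n(B_n)\ge\kappa-6$.
\end{lemma}
\begin{proof}
Exactly $p-n+1\ge1$ parts are unmatched.
Let $C$ be the core of one of them.
Then $C\subseteq B_n$, so both lower bounds follow from monotonicity and Lemma~\ref{lem:division}.

A chore of $B_n\setminus C$ either lies in the core of one of the other $p-n$ unmatched parts, or lies in no core.
There are at most $(p-n)m/p$ chores of the first kind.
A chore of the second kind contains a cut point in its interior, so there are at most $K=4(p-1)$ of these.
Hence $\pi(B_n)\le\pi(C)+W\le Q+W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define
\[
z_j=\pi(B_j)\ \ \text{for }j<n,\qquad
y_n=\min_{j<n}\{c_n(B_j)-z_j\},\qquad
z_n=\min\{\pi(B_n),\,c_n(B_n)-y_n\},
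\]
and let $r(i,j)=c_i(B_j)-z_j-y_i$.
By these definitions, $r(i,j)\ge0$ for all $i,j\in[n]$.
We use three further facts.
\begin{itemize}
\item[(a)] We have $r(i,i)=0$ for all $i<n$, because agent $i$ wins $B_i$.
\item[(b)] We have $r(n,j)\le24$ for all $j<n$.
Indeed, by Lemma~\ref{lem:division}, all the numbers $c_n(B_j)-z_j$ with $j<n$ lie within $12$ of $\kappa-Q$, and $y_n$ is one of them.
\item[(c)] Some agent $k\in N$ has $r(k,n)=0$, by the definition of $z_n$.
\end{itemize}
Give $B_n$ to agent $k$.
If $k\ne n$, give $B_k$ to the spare agent.
Every other agent $i$ keeps $B_i$.
By (a), (b) and (c), the sum of $r$ over this assignment is at most $24$.
Lemma~\ref{lem:repair} therefore gives a permutation $\sigma$ and numbers $\ell_i\in[0,24]$ such that the payments $z_{\sigma(i)}+\ell_i$ eliminate all envy.

We now shift these payments to make them nonnegative.
For $j<n$ we have $z_j\in[Q-6,Q+6]$.
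Since $y_n\le\kappa-Q+12$, Lemma~\ref{lem:last} gives $c_n(B_n)-y_n\ge Q-18$, and hence $z_n\in[Q-18,Q+W]$.
Set
\[
X_i=B_{\sigma(i)}\qquad\text{and}\qquad s_i=z_{\sigma(i)}+\ell_i-(Q-18).
\]
A common shift does not create envy, and every $s_i$ is nonnegative.
If $\sigma(i)\ne n$, then $s_i\le6+24+18=48$.
The agent who receives $B_n$ is paid at most $W+24+18=W+42$.
\end{proof}

\subsection{Choosing the Number of Parts}

\begin{corollary}\label{cor:linear}
For monotone chores, a total subsidy of $52n$ suffices if $n$ is a prime power.
For every $n$, a total subsidy of $O(n+m/n^{0.475})$ suffices.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main}, the total subsidy is at most $48n+4p+(p-n)m/p$.
For the first claim, take $p=n$.
For the second, Baker, Harman and Pintz~\cite{BHP01} proved that $[u-u^{0.525},u]$ contains a prime for all sufficiently large $u$.
Hence for every $n\ge2$ there is a prime $p\ge n$ with $p-n=O(n^{0.525})$.
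\end{proof}

The lower bound in Section~\ref{sec:prelim} uses only $n-1$ chores.
So the worst-case total subsidy is $\Theta(n)$ over the instances in which $n$ is a prime power, and also over the instances with $m=O(n^{1.475})$.

The rounding scheme relies on the items being chores.
An overloaded bundle of chores is compensated by paying its owner, whereas an overloaded bundle of goods would require paying everyone else.

\section{Goods with Repeated Valuations}\label{sec:types}

In this section the items are goods and there are $t$ distinct valuations, which we call \emph{types}.
We first allocate all but $t-1$ goods.
We then spread the remaining goods over the bundles of a single type.

In a \emph{partial} envy-free outcome, the bundles are disjoint but need not cover $M$.
We call the pair $(X_j,s_j)$ the \emph{package} of agent $j$, and write $u_i=v_i(X_i)+s_i$.

\begin{lemma}\label{lem:partial}
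There is a partial envy-free outcome with $\bs\in[0,1]^n$ that leaves at most $t-1$ goods unallocated.
\end{lemma}
\begin{proof}
The partial envy-free outcomes with $\bs\in[0,1]^n$ form a nonempty compact set.
Choose one that maximizes $\sum_iu_i$ and, subject to this, the number of allocated goods.
Draw an arc $i\to j$ if $v_i(X_j)+s_j=u_i$.
Two agents of the same type are joined by arcs in both directions.
For each type that has an agent with subsidy $1$, choose one such agent as its \emph{representative}.

Every agent $f$ is reachable from a representative.
Otherwise, all agents who can reach $f$, including $f$ herself, have subsidy below $1$.
No arc enters this set of agents from outside.
Raising all their subsidies by the same small amount would then preserve envy-freeness and increase $\sum_iu_i$.

Suppose that at least $t$ goods are unallocated.
Reserve a different unallocated good $e_j$ for each representative $j$, and let
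\[
s'_j=\min_{i\in N}\{u_i-v_i(X_j+e_j)\}.
\]
We have $s'_j\ge0$, because $u_i\ge v_i(X_j)+1\ge v_i(X_j+e_j)$ for all $i$.
Taking $i=j$ shows that $s'_j\le1$.
No agent envies the enlarged package $(X_j+e_j,s'_j)$, and an agent $f_j$ attaining the minimum is indifferent between it and her own package.
Add a \emph{special} arc $f_j\to j$.

Every representative has an incoming special arc whose tail is reachable from a representative.
Tracing these arcs backwards gives a closed walk that contains a special arc.
Hence some simple cycle, possibly a loop, contains a special arc.
Along this cycle, let each agent take the package of her successor, in its enlarged form if the arc is special.
All utilities are unchanged, the outcome is still envy-free, and more goods are allocated.
This is a contradiction.
\end{proof}

\begin{theorem}\label{thm:types}
Suppose that some type has $k$ agents, and let $\lambda=\lceil(t-1)/k\rceil$.
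Then there is an envy-free outcome in which every subsidy is at most $1+2\lambda$.
\end{theorem}
\begin{proof}
Start from the outcome of Lemma~\ref{lem:partial}, and let $T$ be the set of these $k$ agents.
Distribute the unallocated goods among the bundles of $T$, adding at most $\lambda$ goods to each.
Call the resulting bundles $B_1,\ldots,B_n$, and define
\[
z_j=\min_{i\in N}\{u_i-v_i(B_j)\},\qquad r(i,j)=u_i-v_i(B_j)-z_j\ge0 .
\]
For $j\notin T$ we have $z_j=s_j$ and $r(j,j)=0$.
For $j\in T$ we have $s_j-\lambda\le z_j\le s_j$ and $r(j,j)\le\lambda$.

By duality for the assignment problem, there are a permutation $\sigma$ and vectors $\phi,\psi\in\bR^n$ with
\begin{equation}\label{eq:dual}
\psi_j-\phi_i\le r(i,j)\quad\text{for all }i,j,\qquad\text{with equality when }j=\sigma(i).
\end{equation}
The agents of $T$ have the same utility, and hence identical rows in $r$.
Since $\phi_i=\max_j\{\psi_j-r(i,j)\}$, they have the same value of $\phi_i$.
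Shift $\phi$ and $\psi$ by a common constant so that this value is $0$.
Then
\[
\phi_i\le\psi_{\sigma(i)}\ \text{ for all }i,\qquad
\psi_j\le\phi_j\ \text{ for }j\notin T,\qquad
\psi_j\le\lambda\ \text{ for }j\in T .
\]
Follow a cycle of $\sigma$, reading the numbers $\phi_i,\psi_{\sigma(i)},\phi_{\sigma(i)},\psi_{\sigma(\sigma(i))},\ldots$ in order.
If the cycle avoids $T$, this cyclic sequence never decreases, so it is constant.
If the cycle meets $T$, the sequence splits into nondecreasing runs, each of which starts at $0$ and ends at a value of at most $\lambda$.
So for every $i$, either $\phi_i=\psi_{\sigma(i)}$ or both numbers lie in $[0,\lambda]$.

Replace every entry of $\phi$ and $\psi$ by the nearest point of $[0,\lambda]$.
This map is nondecreasing and $1$-Lipschitz, and $r\ge0$, so the inequalities in~\eqref{eq:dual} still hold.
By the previous paragraph, the equalities also still hold.

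Give agent $i$ the bundle $B_{\sigma(i)}$, and attach to each bundle $B_j$ the subsidy $z_j+\psi_j+\lambda\in[0,1+2\lambda]$.
Agent $i$ values package $j$ at
\[
u_i-r(i,j)+\psi_j+\lambda\le u_i+\phi_i+\lambda,
\]
with equality for her own package.
So the outcome is envy-free.
\end{proof}

Some type has at least $n/t$ agents.
If $t\le\sqrt n$, we can therefore take $\lambda\le1$, which gives three dollars per agent.
The theorem also gives a constant bound whenever a constant fraction of the agents share a valuation, whatever the other valuations are.

\section{Conclusion and Open Questions}\label{sec:conclusion}

We have shown that dropping additivity increases the worst-case subsidy for chores by at most a constant factor, provided that $n$ is a prime power or $m=O(n^{1.475})$.
For two monotone functions, it does not increase the worst-case subsidy at all.

The first open question is to remove the restriction on $n$ and $m$ from the linear bound.
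Primality enters only through Theorem~\ref{thm:volovikov}.
Related continuous division theorems fail when the number of parts is not a prime power~\cite{AK21}, so a different argument may be needed.
The second question is whether a linear total subsidy suffices for arbitrary monotone goods.
The third is whether the leftover chores can be shared out so that every agent receives a constant subsidy.
We do not know whether one dollar each suffices even for three distinct monotone functions.
Finally, it would be interesting to attain the bound of Corollary~\ref{cor:linear} in polynomial time.

\appendix

\section{Two Valuation Functions for Goods}\label{app:goods}

\begin{theorem}
With two monotone valuations, there is an envy-free outcome in which every subsidy is at most $1$ and the total subsidy is at most $n-1$.
\end{theorem}
\begin{proof}
Use the price $\pi_\delta(S)=\max\{v_a(S),\,v_b(S)-\delta\}$, and say that a type wins $S$ if it attains the maximum.
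Define $a$-only bundles, and balanced and successful partitions, as in Section~\ref{sec:two}.
A successful partition gives the required outcome: pay for each bundle the maximum price minus its own price.

Suppose that no partition is successful.
As in Theorem~\ref{thm:two}, take the least $\delta$ for which $a$ wins at least $n_a$ bundles of some $\delta$-balanced partition.
This partition has more than $n_a$ bundles that are $a$-only, and its prices lie in some interval $[L,L+1]$.
Now call a bundle \emph{high} if $b$ wins it and it has price $L+1$, and \emph{low} if it is $a$-only and has price $L$.
While there are both a high bundle $H$ and a low bundle $S$, move a good $e$ from $H$ to $S$.

All prices stay in $[L,L+1]$.
The number of $a$-only bundles drops by at most one in each move, so it stays above $n_a$.
The bundle $H-e$ is not low, because $v_b(H-e)-\delta\ge L$.
So each move either decreases the number of low bundles, or keeps that number and increases the number of goods in low bundles.
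Hence the process stops.

Decreasing $\delta$ by a sufficiently small $\eta>0$ leaves the $a$-only bundles and their prices unchanged, and raises all other prices by $\eta$.
The final partition does not contain both a high and a low bundle, so it is $(\delta-\eta)$-balanced.
This contradicts the minimality of $\delta$.
\end{proof}

\end{document}
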